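\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\rb}{\mathbf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xmax}{x_{\max}}
\newcommand{\xmin}{x_{\min}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title[Eigenvalues of finite rank Toeplitz systems]
{A short proof of the eigenvalue criterion for Toeplitz systems of finite topological rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Durand, Frank and Maass characterized the non continuous eigenvalues of Toeplitz Bratteli-Vershik systems of finite topological rank by means of exponential sums read on the ordered diagram. We give a short self-contained proof of their theorem. The sums are inner products of approximate eigenfunctions, and the eigenfunction is obtained as a weak limit. The same argument gives an eigenvalue criterion for minimal Cantor systems of any rank.
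\end{abstract}

\maketitle

\section{Introduction}

For a primitive substitution system, every measurable eigenvalue has a continuous eigenfunction, by the work of Dekking \cite{Dek} and Host \cite{Host}. This already fails for linearly recurrent systems, where both kinds of eigenvalues were described in \cite{CDHM,BDM05}. Related questions for $S$-adic shifts are studied in \cite{BCY,BCE}.

For Toeplitz systems of finite topological rank, Bressaud, Durand and Maass \cite{BDM10} showed that all eigenvalues are roots of unity, that some may be non continuous, and that the rank restricts their orders. Durand, Frank and Maass \cite[Theorem 3]{DFM15} then determined exactly which roots of unity are non continuous eigenvalues. Their criterion asks that certain normalized exponential sums tend to $1$. They later extended it to finite rank systems that are not of Toeplitz type \cite[Section 4]{DFM19}.

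The difficult half of the criterion is its sufficiency. In \cite{DFM15} a lemma on convex combinations of roots of unity attaches a dominant residue to each pair of vertices. These residues are stabilized by telescoping, and are shown to be additive with the help of a lower bound coming from the ergodic theorem. The Borel-Cantelli lemma then provides phases to which an almost everywhere convergence criterion of \cite{BDM05} applies. The extension in \cite{DFM19} also proceeds by constructing such phases.

The purpose of this article is to prove the theorem of \cite{DFM15} (Theorem \ref{theo:main} below) without any of these steps. Each Kakutani-Rohlin tower carries a function that satisfies the eigenvalue equation outside a small set, and the exponential sums are, up to normalization, the inner products of these functions. Any weak limit of the functions satisfies the equation, and the criterion prevents the limit from being zero. The restriction imposed by the rank, which \cite{DFM15} quotes from \cite{BDM10}, is proved here by looking at finitely many points of one orbit. From analysis we use only the $L^2$ convergence of conditional expectations and the weak compactness of bounded sets in a Hilbert space.

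Several ingredients are borrowed. The functions $\lambda^{-r_n}$ and the conditional expectations of an eigenfunction are the basic tools of \cite{CDHM,BDM05}. Our proof that the sums tend to $1$ is a condensed $L^2$ version of the one in \cite{DFM15}. The description of the continuous eigenvalues is classical \cite{JK,Wil}. Taking weak limits of almost invariant vectors is a standard device, familiar from proofs of the mean ergodic theorem. Eigenvalue criteria of a similar kind for rank one transformations appear in \cite{CN,FGHSW}. What we add is the observation that the weak limit replaces the whole construction of phases, together with a direct argument for the rank bound.

Section \ref{sec:def} fixes the notation. Section \ref{sec:results} states the theorem and two by-products of the proof. Section \ref{sec:lemmas} contains two elementary lemmas and Section \ref{sec:proof} the proofs. In Section \ref{sec:example} we compute the sums exactly for a family of examples.

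\section{Basic definitions}\label{sec:def}

\subsection{Dynamical systems and eigenvalues}

Throughout, $T$ is a minimal homeomorphism of a Cantor set $X$ and $\mu$ is an ergodic $T$-invariant probability measure. Since $T$ has no periodic points, $\mu$ has no atoms. By minimality, non empty open sets have positive measure. We write $\la g,h\ra=\int g\overline h\,d\mu$, and $\|\cdot\|$ for the norm of $L^2(\mu)$.

A number $\lambda$ is an \emph{eigenvalue} for $\mu$ if $f\circ T=\lambda f$ for some non zero $f\in L^2(\mu)$. Then $|\lambda|=1$, and by ergodicity we may take $|f|=1$. It is a \emph{continuous eigenvalue} if the equation has a non zero continuous solution. The other eigenvalues are called \emph{non continuous}.

\subsection{Bratteli-Vershik representations}

\subsubsection{Ordered Bratteli diagrams}

A Bratteli diagram has finite vertex sets $V_0=\{v_0\},V_1,V_2,\ldots$ and, for each $n\geq1$, a finite set of edges going from $V_{n-1}$ to $V_n$. Every vertex emits an edge, and every vertex other than $v_0$ receives one. The diagram is \emph{ordered} when the edges arriving at each vertex are totally ordered. Two finite paths that start at the same level and end at the same vertex are then compared at the last edge where they differ.

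Let $X$ be the space of infinite paths $x=(x_1,x_2,\ldots)$ from $v_0$, with the topology generated by the cylinders. The diagram is \emph{properly ordered} if exactly one path $\xmax$ consists of maximal edges and exactly one path $\xmin$ consists of minimal edges. The \emph{Vershik map} $T$ sends $\xmax$ to $\xmin$. On any other path it replaces the shortest non maximal initial segment by its successor. Every minimal Cantor system has a representation of this form \cite{HPS}, and we identify the system with a given representation.

\subsubsection{Kakutani-Rohlin partitions}

Let $\tau_n(x)\in V_n$ be the end of $(x_1,\ldots,x_n)$. Let $r_n(x)$ be the number of paths from $v_0$ to $\tau_n(x)$ that are strictly larger than $(x_1,\ldots,x_n)$. Put
$$
B_n=\{r_n=0\},\qquad B_n(v)=B_n\cap\{\tau_n=v\}.
$$
The set $\{\tau_n=v\}$ is the \emph{tower} $v$ of level $n$. Its \emph{floors} are the cylinders $\{\tau_n=v,\ r_n=j\}=T^{-j}B_n(v)$, and they all have the same measure. The definition of $T$ gives
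\begin{equation}\label{eq:climb}
\tau_n(Tx)=\tau_n(x)\quad\text{and}\quad r_n(Tx)=r_n(x)-1\qquad\text{for }x\notin B_n .
\end{equation}
The compact sets $B_n$ decrease to $\{\xmax\}$, so $\mu(B_n)\to0$.

The floors of level $n$ generate a finite $\sigma$-algebra $\T_n$. These $\sigma$-algebras increase and generate the Borel sets. Hence, for $f\in L^2(\mu)$, the conditional expectations $f_n=\mathbb E(f\mid\T_n)$ converge to $f$ in $L^2(\mu)$.

\subsubsection{Proper and clean representations}

We follow the terminology of \cite{DFM15}. A representation is \emph{proper of rank $d$} if a single edge joins $v_0$ to each vertex of $V_1$ and if, for every $n\geq2$, we have $\#V_n=d$, each vertex of $V_{n-1}$ is joined to each vertex of $V_n$, and the maximal edges arriving at $V_n$ have a common source. The vertices of each level are labelled $1,\ldots,d$.

Such a representation is \emph{clean} if there are $\delta>0$ and pairwise disjoint sets $I_\mu\subseteq\{1,\ldots,d\}$, one for each ergodic measure $\mu$, such that
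\begin{equation}\label{eq:clean}
\mu(\tau_n=v)\geq\delta\quad(v\in I_\mu,\ n\geq1),
\qquad
\lim_{n\to\infty}\mu(\tau_n\notin I_\mu)=0 .
\end{equation}
In particular $I_\mu\neq\emptyset$. Cleanliness can always be arranged by telescoping \cite{BKMS}, but here it is simply a hypothesis.

\subsection{Bratteli-Vershik systems of Toeplitz type}

A representation is of \emph{Toeplitz type}, with \emph{characteristic sequence} $(q_n;n\geq1)$, if every vertex of $V_n$ receives exactly $q_n$ edges (see \cite{GJ}). Put $p_n=q_1\cdots q_n$ and $q_{m,n}=p_n/p_m$ for $m<n$. Every tower of level $n$ has $p_n$ floors. If $x\in B_n$, then $Tx$ begins with $n$ minimal edges, so $r_n(Tx)=p_n-1$. Together with \eqref{eq:climb} this gives
\begin{equation}\label{eq:period}
r_n\circ T\equiv r_n-1\pmod{p_n},\qquad\text{hence}\qquad r_n\circ T^{p_n}=r_n .
\end{equation}

For $1\leq m<n$, let $\overline s_{m,n}(x)$ be the number of paths from $V_m$ to $\tau_n(x)$ that are strictly larger than $(x_{m+1},\ldots,x_n)$. Each of them extends back to $v_0$ in $p_m$ ways, so
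\begin{equation}\label{eq:suffix}
r_n=r_m+p_m\,\overline s_{m,n}.
\end{equation}
Let $\overline S_{m,n}(u,v)$ be the set of values of $\overline s_{m,n}$ on $\{\tau_m=u,\ \tau_n=v\}$. For fixed $v$, the function $\overline s_{m,n}$ numbers the $q_{m,n}$ paths from $V_m$ to $v$. Thus the sets $\overline S_{m,n}(u,v)$, $u\in V_m$, form a partition of $\{0,\ldots,q_{m,n}-1\}$.

\section{Eigenvalues of Toeplitz systems of finite rank}\label{sec:results}

For a representation of Toeplitz type and $|\lambda|=1$, define
$$
\sigma_{m,n}(u,v)=\sum_{s\in\overline S_{m,n}(u,v)}\lambda^{-p_ms},
\qquad
D_{m,n}(v)=\sum_{u\in V_m}\frac{|\sigma_{m,n}(u,v)|}{q_{m,n}} .
$$
By the partition above, $0\leq D_{m,n}(v)\leq1$.

Suppose $\lambda=\exp(2i\pi a/b)$ with $b\geq1$ and $(a,b)=1$. Then $\lambda^{p_n}$ is a root of unity of order $b/(b,p_n)$. Since $p_n$ divides $p_{n+1}$, this order is eventually constant. We denote its final value by $\rb$.

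\begin{theo}[Durand, Frank and Maass \cite{DFM15}]\label{theo:main}
Suppose the minimal Cantor system $(X,T)$ has a proper and clean representation of Toeplitz type and of rank $d$, and let $\mu$ be an ergodic probability measure. For coprime integers $a$ and $b\geq1$, the number $\lambda=\exp(2i\pi a/b)$ is a non continuous eigenvalue for $\mu$ if and only if both of the following hold:
\begin{enumerate}
\item the final value $\rb$ of $b/(b,p_n)$ satisfies $1<\rb\leq d$;
\item for every $v\in I_\mu$, $D_{m,n}(v)\to1$ as $m\to\infty$, uniformly in $n>m$.
\end{enumerate}
\end{theo}

The proof shows that much less than (2) is sufficient. It also yields the sharper rank bound of \cite[Corollary 7(1)]{DFM15}.

\begin{coro}\label{coro:weak}
In the setting of Theorem \ref{theo:main}, $\lambda$ is a non continuous eigenvalue for $\mu$ if and only if $\rb>1$ and $\limsup_{n\to\infty}D_{m,n}(v)>0$ for at least one $m\geq1$ and one $v\in I_\mu$. In that case $\rb\leq\#I_\mu$.
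\end{coro}

Once the sums are averaged over the towers, the argument needs neither finite rank nor equal heights. The following dichotomy can be compared with the criteria of \cite{DFM19} for measurable eigenvalues, which assume finite rank.

\begin{prop}\label{prop:general}
Let $(X,T)$ be a minimal Cantor system given by any properly ordered Bratteli diagram, let $\mu$ be ergodic and let $|\lambda|=1$. For $1\leq m<n$ put
$$
\Delta_{m,n}=\sum_{u\in V_m}\sum_{v\in V_n}
\Bigl|\int_{\{\tau_m=u,\ \tau_n=v\}}\lambda^{r_m-r_n}\,d\mu\Bigr| .
$$
If $\lambda$ is an eigenvalue for $\mu$, then $\Delta_{m,n}\to1$ as $m\to\infty$, uniformly in $n>m$. Otherwise, $\lim_{n\to\infty}\Delta_{m,n}=0$ for every $m$.
\end{prop}

\section{Main lemmas}\label{sec:lemmas}

\subsection{Approximate eigenfunctions}

For $|\lambda|=1$, $n\geq1$ and $v\in V_n$, set
$$
e_{n,v}=\lambda^{-r_n}\,\mathbf 1_{\{\tau_n=v\}} .
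$$

\begin{lemm}\label{lemm:towers}
The following properties hold.
\begin{enumerate}
\item If $g=\sum_v z_v e_{n,v}$ with all $|z_v|\leq1$, then $\|g\circ T-\lambda g\|\leq2\mu(B_n)^{1/2}$.
\item If $f\circ T=\lambda f$ and $|f|=1$, then $f_n=\sum_v z_v e_{n,v}$ with all $|z_v|\leq1$.
\item If the representation is of Toeplitz type, then for $m<n$ and $v\in V_n$,
$$
\sum_{u\in V_m}|\la e_{n,v},e_{m,u}\ra|=\mu(\tau_n=v)\,D_{m,n}(v).
$$
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{eq:climb}, $g\circ T=\lambda g$ outside $B_n$, and $|g|\leq1$ everywhere.

(2) Let $z_v$ be the mean of $f$ on $B_n(v)$. By invariance of $\mu$, the mean of $f$ on the floor $T^{-j}B_n(v)$ is $\lambda^{-j}z_v$.

(3) By \eqref{eq:suffix}, the product $e_{n,v}\overline{e_{m,u}}$ equals $\lambda^{-p_m\overline s_{m,n}}$ on $\{\tau_m=u,\ \tau_n=v\}$, and it vanishes elsewhere. On this set, $\overline s_{m,n}$ takes each value of $\overline S_{m,n}(u,v)$ on exactly $p_m$ of the $p_n$ floors of the tower $v$. Hence
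$$
\la e_{n,v},e_{m,u}\ra=\frac{\mu(\tau_n=v)}{q_{m,n}}\,\sigma_{m,n}(u,v).
$$
Take absolute values and sum over $u$.
\end{proof}

\subsection{Continuous eigenvalues}

The next lemma is classical. We include its proof for completeness.

\begin{lemm}\label{lemm:cont}
For a representation of Toeplitz type, a root of unity $\lambda$ is a continuous eigenvalue if and only if $\rb=1$.
\end{lemm}

\begin{proof}
If $\lambda^{p_n}=1$, then $\lambda^{-r_n}$ is a continuous eigenfunction by \eqref{eq:period}. Conversely, let $g$ be a continuous eigenfunction. By minimality $|g|$ is a non zero constant. By \eqref{eq:period} we have $T^{p_n}\xmax\in B_n$, so $T^{p_n}\xmax\to\xmax$. Therefore $\lambda^{p_n}=g(T^{p_n}\xmax)/g(\xmax)\to1$. As $\lambda$ has finitely many powers, $\lambda^{p_n}=1$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

By Lemma \ref{lemm:cont}, it is enough to assume $\rb>1$ and prove two statements: an eigenvalue satisfies (2) and $\rb\leq d$; and if (2) holds, then $\lambda$ is an eigenvalue.

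\subsection{Proof that the conditions are necessary}\label{sub:nec}

Let $f\circ T=\lambda f$ with $|f|=1$.

\subsubsection{The sums tend to $1$}

For $m<n$, parts (2) and (3) of Lemma \ref{lemm:towers} give
\begin{equation}\label{eq:key}
\|f_m\|^2=\la f_n,f_m\ra
\leq\sum_{u\in V_m}\sum_{v\in V_n}|\la e_{n,v},e_{m,u}\ra|
=\sum_{v\in V_n}\mu(\tau_n=v)\,D_{m,n}(v).
\end{equation}
The weights $\mu(\tau_n=v)$ add up to $1$, and each $D_{m,n}(v)$ is at most $1$. So for $v\in I_\mu$, by \eqref{eq:clean},
$$
0\leq\delta\,\bigl(1-D_{m,n}(v)\bigr)\leq1-\|f_m\|^2 .
$$
The right hand side does not depend on $n$, and it tends to $0$ because $f_m\to f$ in $L^2(\mu)$. This proves (2).

\subsubsection{The rank bound}

Choose $\eta>0$ such that distinct $\rb$-th roots of unity are at least $2\eta$ apart. The set
$$
G_n=\{|f-f_n|<\eta\}\cap\{\tau_n\in I_\mu\}
$$
has measure tending to $1$. Fix $n$ such that $\mu(G_n)>1-1/\rb$ and $\lambda^{p_n}$ has order $\rb$. Then $\bigcap_{0\leq j<\rb}T^{-jp_n}G_n$ has positive measure. We can therefore choose $y$ such that the points $y_j=T^{jp_n}y$, $0\leq j<\rb$, lie in $G_n$ and satisfy $f(y_j)=\lambda^{jp_n}f(y)$, with $|f(y)|=1$.

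The values $f(y_j)$ are pairwise at least $2\eta$ apart, so the values $f_n(y_j)$ are distinct. Hence the points $y_j$ lie in distinct floors of level $n$. By \eqref{eq:period} they all have the same value of $r_n$, so they lie in distinct towers. These towers belong to $I_\mu$, and thus $\rb\leq\#I_\mu\leq d$. \qed

\subsection{Proof that the conditions are sufficient}\label{sub:suf}

Fix $v\in I_\mu$. By (2), there is $m$ such that $D_{m,n}(v)\geq1/2$ for all $n>m$. The sequence $(e_{n,v};n>m)$ is bounded in $L^2(\mu)$, so a subsequence converges weakly to some $f$.

The operator $g\mapsto g\circ T-\lambda g$ is bounded, hence weakly continuous. Since $\mu(B_n)\to0$, Lemma \ref{lemm:towers}(1) gives $f\circ T=\lambda f$. By Lemma \ref{lemm:towers}(3) and \eqref{eq:clean}, taking the limit along the subsequence,
$$
\sum_{u\in V_m}|\la f,e_{m,u}\ra|=\lim_n\ \mu(\tau_n=v)\,D_{m,n}(v)\geq\frac{\delta}{2}.
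$$
So $f\neq0$ and $\lambda$ is an eigenvalue. This completes the proof of Theorem \ref{theo:main}. \qed

\subsection{Proof of Corollary \ref{coro:weak}}

The necessity of the condition and the bound $\rb\leq\#I_\mu$ were proved in Section \ref{sub:nec}. Conversely, suppose that $D_{m,n}(v)\geq c>0$ for infinitely many $n$. The argument of Section \ref{sub:suf}, applied to these $n$ with $c$ in place of $1/2$, shows that $\lambda$ is an eigenvalue. It is non continuous by Lemma \ref{lemm:cont}. \qed

\subsection{Proof of Proposition \ref{prop:general}}

We have $\Delta_{m,n}=\sum_{u,v}|\la e_{n,v},e_{m,u}\ra|\leq1$, and parts (1) and (2) of Lemma \ref{lemm:towers} hold for any representation. If $f$ is an eigenfunction with $|f|=1$, the inequality in \eqref{eq:key} reads $\Delta_{m,n}\geq\|f_m\|^2$. This proves the first assertion.

Now suppose $\lambda$ is not an eigenvalue, and fix $m$ and $u\in V_m$. For each $n>m$, choose numbers $z_{n,v}$ of modulus $1$ such that $g_n=\sum_v z_{n,v}e_{n,v}$ satisfies
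$$
\la g_n,e_{m,u}\ra=\sum_{v\in V_n}|\la e_{n,v},e_{m,u}\ra| .
$$
By Lemma \ref{lemm:towers}(1), every weak limit point $f$ of the bounded sequence $(g_n)$ satisfies $f\circ T=\lambda f$, and so is zero. Hence $\la g_n,e_{m,u}\ra\to0$. Summing over the finite set $V_m$ gives $\Delta_{m,n}\to0$. \qed

\section{Example}\label{sec:example}

Finite rank Toeplitz systems with a non continuous eigenvalue were constructed in \cite{BDM10}, and many more are given in \cite{DFM15}. In the following family the sums $D_{m,n}$ have a closed form.

Take $d=2$, $q_1=1$ and $q_n=2\ell_n+1$ with $\ell_n\geq1$ for $n\geq2$. The sources of the edges arriving at the vertices $1$ and $2$ of $V_n$, listed in increasing order, are given by the words
$$
1\rightarrow(12)^{\ell_n}2,\qquad 2\rightarrow1(12)^{\ell_n}.
$$
This representation is proper and of Toeplitz type. For an invariant probability measure $\mu$, the differences $\gamma_n=\mu(\tau_n=1)-\mu(\tau_n=2)$ satisfy $\gamma_{n-1}=-\gamma_n/q_n$. They are bounded, so they all vanish. Hence the system is uniquely ergodic and the representation is clean, with $I_\mu=\{1,2\}$.

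Let $\lambda=-1$. Every $p_n$ is odd, so $\rb=2$, and the two words give
$$
\sigma_{n-1,n}=\begin{pmatrix}\ell_n&1-\ell_n\\ 1-\ell_n&\ell_n\end{pmatrix}.
$$
This matrix fixes the vector $(1,1)$ and multiplies $(1,-1)$ by $q_n-2$. By \eqref{eq:suffix}, $\sigma_{m,n}=\sigma_{m,m+1}\cdots\sigma_{n-1,n}$. Setting $R=\prod_{m<k\leq n}(q_k-2)\geq1$, we obtain
$$
\sigma_{m,n}=\frac12\begin{pmatrix}1+R&1-R\\ 1-R&1+R\end{pmatrix},
\qquad
D_{m,n}(1)=D_{m,n}(2)=\prod_{m<k\leq n}\Bigl(1-\frac2{q_k}\Bigr).
$$
By Theorem \ref{theo:main}, $-1$ is a non continuous eigenvalue if and only if $\sum_n1/q_n<\infty$. For $\ell_n=n$ we have $D_{m,m+1}(v)\to1$, although $-1$ is not an eigenvalue. So condition (2) cannot be checked on consecutive levels alone.

\end{document}
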